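# Sparse Dictionary Learning in Single-Exponential Time: Coresets, PTAS and Bit Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sparse dictionary learning asks for $k$ vectors such that the rows of an $n\times d$ matrix are close to combinations of $r$ of them. The polynomial time approximation scheme (PTAS) of Dexter, Drineas, Woodruff and Yasuda assumes bounded bit complexity and has running time $n^{g}$ with $g=2^{k^{O(r)}}$. We give a $(1+\epsilon)$-approximation in time $2^{\mathrm{poly}(k/\epsilon)}(nd)^{1+\delta}$ for polynomially bounded integer entries, for every sparsity $r$ and every fixed $\delta>0$. The main tool is a new coreset for fitting $K$ subspaces of constant dimension to $b$-bit points. Its size depends on $K$ and $b$ as $K^{O(1)}2^{O(\sqrt{b\log K})}$, where earlier bounds were exponential in $K$. We also remove the bit complexity assumption altogether, with a PTAS whose dependence on $n$ is $n^{O(kr)}$. Finally, we prove lower bounds under the Exponential Time Hypothesis. Single-exponential dependence on $k$ is possible for $b\le(\log n)^{2-\delta}$, but doubly exponential dependence is necessary for $b=O(\log^2 n)$. For unrestricted $b$ and every fixed $r\ge2$, time $n^{\Omega(k)}$ is necessary.

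## 1 Introduction

Low rank approximation, $k$-means clustering and sparse dictionary learning all summarize a dataset by $k$ vectors. They differ in how a data point may combine these vectors. For the first two problems, near-optimal solutions can be found efficiently on every input when $k$ is small: by the singular value decomposition in one case, and in time $2^{\tilde O(k/\epsilon)}+nd\cdot\mathrm{poly}(k/\epsilon)$ in the other [FMS07]. We ask whether the third problem admits a comparable algorithm.

**Definition 1.1 ($r$-sparse dictionary learning).** Let $A$ be an $n\times d$ matrix with rows $a_1,\dots,a_n$. A *dictionary* is a matrix $D\in\mathbb R^{k\times d}$, and its rows are called *atoms*. Let $Z(D)$ be the union of the spans of all $r$-subsets of the atoms. Define
$$\mathrm{cost}(D)=\sum_{i=1}^n \mathrm{dist}(a_i,Z(D))^2=\min_X\|XD-A\|_F^2,\qquad \mathsf{OPT}=\inf_D \mathrm{cost}(D),$$
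where $X$ ranges over $n\times k$ matrices with at most $r$ nonzero entries per row.

Throughout, $k\geq2$, $1\le r\le k$, and $A$ is an integer matrix with no zero rows or columns. We let $b\ge1$ satisfy $\|A\|_F\le 2^b$. Thus $b$ is the bit length of the entries up to an additive $O(\log nd)$, and $n,d\le 4^b$. Running times count bit operations.

Dictionary learning is NP-hard [Til15]. Most algorithms with guarantees either assume a generative model [AGM14] or use extra atoms and extra sparsity [BT19]. The coreset of [FFS13] needs an approximate dictionary as input. The first PTAS was given by [DDWY23]. It assumes entries of bounded bit complexity and runs in time
$$\exp\big((8k^{3r})^{O(k^{2r+1})}\log n\big).$$
Their first open question is whether this assumption can be removed. We answer that question and determine how the bit length affects the complexity of the problem.

### 1.1 Our contributions

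An *$(\epsilon,\eta)$-solution* is a rational pair $(X,D)$, with $r$-sparse rows in $X$, such that $\|XD-A\|_F^2\le(1+\epsilon)\mathsf{OPT}+\eta$. The term $\eta$ covers inputs with $\mathsf{OPT}=0$, for which we do not assume that an exact rational solution exists. When $\mathsf{OPT}>0$ it can be dropped, at a cost of a factor $2^{O(k^3)}$ in time (Remark A.5).

#### 1.1.1 Approximation schemes and coresets

Our main result is a single-exponential approximation scheme.

**Theorem 1.2.** *An $(\epsilon,\eta)$-solution can be computed with probability at least $2/3$ in time*
$$nd\cdot\exp\Big(O\big(kr^{5/2}\sqrt{b\log k}+(k^2/\epsilon+kr^3)\log(k/\epsilon)\big)\Big)\cdot\mathrm{polylog}(1/\eta).$$

Suppress the last factor, and fix $\delta>0$. If the entries are bounded by $\mathrm{poly}(nd)$, the AM–GM inequality bounds the time by
$$2^{\tilde O(k^2(r^5+1/\epsilon))}\,(nd)^{1+\delta}.$$
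If $b\le(\log n)^{2-\delta}$, the time is $2^{\mathrm{poly}(k/\epsilon)}n^{1+o(1)}d$. By rounding, the first bound also applies to arbitrary real matrices, with additive error $\|A\|_F^2/\mathrm{poly}(nd)$.

For long entries we have the following, which answers the question of [DDWY23].

**Theorem 1.3.** *An $(\epsilon,\eta)$-solution can be computed with probability at least $2/3$ in time*
$$2^{O((k^2/\epsilon+kr^2)\log(k/\epsilon))}\cdot n^{O(kr)}\cdot\mathrm{poly}(d,b,\log(1/\eta)).$$

The main obstacle to Theorem 1.2 is the size of known coresets. The set $Z(D)$ is a union of $K=\binom kr$ subspaces, so [DDWY23] use a coreset for projective clustering. That line of work [EV05, VX12a, VX12b, TWZ+22] gives size $(jb)^{O(jK)}\log n$ for $K$ subspaces of dimension $j$. For dictionary learning this is exponential in $\binom kr$, hence doubly exponential in $k$ in general. We show that the exponential dependence on $K$ can be avoided.

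The *sensitivity* of $a_i$ is the supremum of $\mathrm{dist}(a_i,Z)^2/\sum_l\mathrm{dist}(a_l,Z)^2$ over all unions $Z$ of $K$ linear subspaces of dimension at most $j$.

**Theorem 1.4.** *The sensitivities of the rows of $A$ sum to at most*
$$S=(2jK)^{O(j)}\cdot 2^{O\left(j\sqrt{b\log(2jK)}\right)}.$$
*Upper bounds on the sensitivities with sum at most $S$ can be computed, with probability at least $0.95$, in time $nd\cdot S^{O(1)}$.*

For constant $j$ and $b=O(\log n)$, this gives $S\le K^{O(1/\delta)}n^\delta$ for every $\delta\in(0,1)$. The earlier bounds remain better when $K$ is constant. For $b\le K\le2^b$, the exponent $\sqrt{b\log K}$ is optimal already for $j=2$ (Proposition A.4).

#### 1.1.2 Lower bounds

An *$\alpha$-approximation* is an algorithm that, with probability $2/3$, returns a dictionary of cost at most $\alpha\,\mathsf{OPT}+1$. ETH denotes the Exponential Time Hypothesis for randomized algorithms.

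**Theorem 1.5.** *Assume ETH.*

1. *For every fixed $r\ge2$, there is no $2^n$-approximation running in time $f(k)\,(ndb)^{o(k)}$, for any function $f$. This approximation problem is also W[1]-hard with parameter $k$.*
2. *For every $\delta\in(0,1/2]$ there is $c>0$ such that no $n$-approximation runs in time $\exp(2^{ck}b^{1/2-\delta})\,\mathrm{poly}(nd)$, even on inputs with $b=O(\log^2n)$. In particular, for some $c>0$, time $2^{2^{ck}}\mathrm{poly}(nd)$ is impossible on these inputs.*
3. *For every fixed $r\ge4$, no $n$-approximation runs in time $2^{o(k^{r-3})}\mathrm{poly}(nd)$ on inputs with $b=O(\log^2n)$.*

By part 1, the exponent of $n$ in Theorem 1.3 is optimal up to a constant factor for each fixed $r\ge2$. By part 2, the square root in Theorem 1.2 cannot be replaced by a smaller power, and single-exponential algorithms stop at $b=(\log n)^{2}$.

The closest earlier hardness result that we know is the W[1]-hardness of fitting $k$ lines in the plane exactly [BFG+26]. That problem has coresets of size polylogarithmic in $n$ at every bit length [VX12b]. Our bounds hold for very large approximation factors.

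## 2 Approximation schemes for sparse dictionary learning

We keep the three stages of [DDWY23]: reduce the dimension, reduce the number of rows, and call a polynomial solver. The second and third stages are new. Missing proofs are in Appendix A.

### 2.1 Dimensionality reduction

**Lemma 2.1** ([CW09, Theorem 3.1]). *Fix $X\in\mathbb R^{n\times k}$. If $\Phi$ is a random sign matrix with $O(k/\epsilon)$ rows, then with probability at least $0.95$ the matrix $\tilde D=(\Phi X)^+\Phi A$ satisfies $\|X\tilde D-A\|_F^2\le(1+\epsilon)\min_D\|XD-A\|_F^2$.*

Apply the lemma to the left factor of a solution of cost at most $\mathsf{OPT}+\eta$. It follows that the row span $V$ of $\Phi A$ contains a dictionary of cost at most $(1+\epsilon)(\mathsf{OPT}+\eta)$. For dictionaries in $V$, projecting the rows onto $V$ lowers the cost by a fixed amount. So it suffices to approximate the projected problem.

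### 2.2 Coreset construction

Call a set of points *stable* if no $1/(2K)$ fraction of it has much smaller volume than the whole set, say by a factor $\gamma$. If a union of $K$ subspaces is far from one point of a stable set, then it is fairly far from half of the points. The total sensitivity of a stable set is therefore about $\gamma^2$.

To find a stable set, we keep passing to dense subsets of smaller volume. Nonzero volumes of integer vectors lie between $1$ and $2^{O(jb)}$, so this stops after about $j^2b/\log\gamma$ steps. Each step keeps a $1/O(jK)$ fraction of the points. Balancing these two losses gives the square root in Theorem 1.4.

Bounding sensitivities by repeatedly peeling off a subset follows [FS12, VX12a]. Volume arguments for integer points appear in [DV04, EV05]. The difference here is that we never recurse on the number of subspaces.

**Corollary 2.2.** *Let $S$ be the bound of Theorem 1.4 for $j=r$ and $K=\binom kr$, and let $V$ be a subspace of dimension $m$. With probability at least $0.9$, we can compute $S\log S\cdot\mathrm{poly}(k,m,1/\epsilon)$ rescaled rows of $A$ that preserve the cost of every dictionary in $V$ up to a factor $1\pm\epsilon$.*

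*Proof.* We use the sensitivity sampling theorem [FL11, FSS20]. Suppose that rows are sampled in proportion to sensitivity bounds with sum $S$, and are weighted inversely. Then $O(S\epsilon^{-2}\Delta\log S)$ samples preserve all costs with probability $0.95$. Here $\Delta$ is the VC dimension of the sets $\{i:w_i\,\mathrm{dist}(a_i,Z(D))^2\ge\rho\}$, for the fixed weights $w_i$ and varying $D,\rho$.

By the Gram determinant formula for distances, membership of $i$ depends on the signs of $O((k+1)^r)$ polynomials of degree $O(r)$ in $km+1$ variables. Warren's bound [War68] gives $\Delta=\mathrm{poly}(k,m)$. Finally, round the weights to squares of rationals and rescale the rows. ∎

### 2.3 Algorithm for sparse dictionary learning

The solver of [DDWY23] guesses the support of every row of $X$. We guess only $k$ rows. If these have maximum weighted volume, then their $kr$ coefficients and a coarse guess of their residuals determine a near-optimal dictionary. This is a variant of the guess-the-sketch method [RSW16], combined with barycentric spanners [AK04]. We then enumerate the assignments of the other rows by sign conditions, as in [IKI94, BFG+26].

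**Proposition 2.3.** *Let $n$ rational rows lie in a given rational subspace $V$ of dimension $m$, with all numbers of bit length at most $\tau$. An $(\epsilon,\eta)$-solution with atoms in $V$ can be found deterministically in time*
$$(km/\epsilon)^{O(km)}(nk^r)^{O(kr)}\,\mathrm{poly}(\tau,\log(1/\eta)),$$
*apart from converting to and from coordinates of $V$.*

**Algorithm 1.**

1. Let $V$ be the row span of $\Phi A$.
2. Compute the rescaled rows of Corollary 2.2 and project them onto $V$.
3. Apply Proposition 2.3 to these rows to obtain $D$.
4. For each row of $A$, try all $r$-subsets of atoms to obtain $X$. Return $(X,D)$.

**Proof of Theorems 1.2 and 1.3.** Lemma 2.1, Corollary 2.2 and Proposition 2.3 give an $(O(\epsilon),O(\eta))$-solution with probability at least $0.85$. Rescale $\epsilon$ and $\eta$. We have $m=O(k/\epsilon)$ and
$$\log S=O\big(r^2\log k+r^{3/2}\sqrt{b\log k}\big).$$
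Substituting the sample size for $n$ in Proposition 2.3 gives the exponential factor in Theorem 1.2. This factor absorbs all powers of $b$, and the remaining steps are linear in $nd$ up to it. For Theorem 1.3, skip the sampling and project all $n$ rows. ∎

## 3 Lower bounds for sparse dictionary learning

We outline the proof of Theorem 1.5 here and give it in full in Appendix B.

**Forcing the dictionary.** We first add heavy rows that confine any good dictionary to a prescribed form. Some atoms are fixed. Each of the others is $u+xz$, where $u$ and $z$ are given and the *height* $x$ is a free real number.

**Table lookups.** We reduce from $t$-SUM. Suitable rows can test whether the sum of two heights equals a given number. What we need is to force this sum to equal *some* entry of a table. We use one row per entry, together with auxiliary subspaces that can cover all but one of these rows and can never cover them all. The remaining row performs the test.

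**Two ways to leave one row uncovered.** For $r=2$, the entries grow geometrically. One plane covers the small entries and another covers the large ones, and their positions are coupled so that a gap remains. This builds on Har-Peled's example against coresets for two slabs [Har04], and it needs long numbers.

For larger $r$, the entries are indexed by $L$-bit words, and one subspace covers all words whose leading disagreement with a chosen word is in a given position and direction. These $2L$ subspaces can be spanned using only $O(\log L)$ atoms. The construction has about $2^L$ rows and uses $O(L^2)$ bits, which explains the threshold $\log^2 n$.

## 4 Open directions

1. For unrestricted bit length, is the optimal exponent of $n$ of order $kr$ when $r$ grows? Our lower bound is $\Omega(k)$.
2. For fixed $r$ and polynomially bounded entries, can the factor $2^{\tilde O(k^2/\epsilon)}$ be reduced to $2^{\tilde O(k/\epsilon)}$, as for $k$-means?
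3. What is the optimal dependence on $j$ in Theorem 1.4?

## A Missing proofs for Section 2

### A.1 Total sensitivity

Repeated rows count as distinct points. A *frame* is a set $B$ of between $1$ and $j+1$ linearly independent rows of $A$, which we also view as a matrix. Its volume is $\mathrm{vol}(B)=\det(BB^\top)^{1/2}$. By integrality,
$$1\le \mathrm{vol}(B)\le2^{b(j+1)}.$$
A *best frame* of a set of rows has maximum size and, subject to that, maximum volume.

Let $h=(\mathrm{tr}(BB^\top)^{-1})^{-1/2}$, so that $h\le\sigma_{\min}(B)$. Write a vector as $q=cB+q^\perp$ with $q^\perp$ orthogonal to $B$, and set
$$\|q\|_B^2=\|c\|^2+\|q^\perp\|^2/h^2 .$$
There is one exception: if $|B|\le j$ and $q^\perp\ne0$, we set $\|q\|_B=\infty$.

**Lemma A.1.** *Let $B$ be a frame.*

*(a) If $\dim F\le j$ and $\|q\|_B<\infty$, then $\mathrm{dist}(q,F)^2\le2\|q\|_B^2\sum_{u\in B}\mathrm{dist}(u,F)^2$.*

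*(b) If $q$ is a row with $\|q\|_B>\lambda$, then $B\cup\{q\}$ contains either a larger frame than $B$, or a frame of the same size with volume greater than $\lambda\,\mathrm{vol}(B)/\sqrt{j+1}$.*

*(c) If every row $q$ of a frame $B'$ has $\|q\|_B\le\lambda$, then $|B'|\le|B|$. If the sizes are equal, then $\mathrm{vol}(B')\le\lambda^{|B|}\mathrm{vol}(B)$.*

*Proof.* (a) Let $P_F$ be the projection onto $F$, and let $\beta=\|B(I-P_F)\|_F$. Then $\mathrm{dist}(q,F)\le\beta\|c\|+\|q^\perp\|$. If $q^\perp\ne0$ then $|B|=j+1$, whereas $BP_F$ has rank at most $j$. In that case $h\le\sigma_{\min}(B)\le\beta$. In both cases $\mathrm{dist}(q,F)\le\beta(\|c\|+\|q^\perp\|/h)\le\sqrt2\,\beta\|q\|_B$.

(b) If $\|q\|_B=\infty$, then $B\cup\{q\}$ is a frame. Otherwise let $h_u$ be the distance from $u\in B$ to the span of $B-u$, so that $\sum_uh_u^{-2}=h^{-2}$. We have
$$\mathrm{vol}(B-u+q)^2=\mathrm{vol}(B)^2\big(c_u^2+\|q^\perp\|^2/h_u^2\big).$$
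Summing over $u$ gives $\mathrm{vol}(B)^2\|q\|_B^2$, and there are at most $j+1$ terms.

(c) If $|B|\le j$, then $B'$ lies in the span of $B$. So $|B'|\le|B|$ in all cases. Suppose the sizes are equal. Let $P$ be the projection onto the span of $B$, and let $M$ be $B$ stacked on $h(I-P)$. Then $B'=CM$, where the rows of $C$ are the vectors $(c,q^\perp/h)$, of norm at most $\lambda$. Since $h\le\sigma_{\min}(B)$, the $|B|$ largest singular values of $M$ are those of $B$. Hence $\mathrm{vol}(B')\le\mathrm{vol}(C)\,\mathrm{vol}(B)$, and Hadamard's inequality finishes the proof. ∎

Set
$$\alpha=\frac1{4K(j+2)},\qquad \log\gamma=\Big\lceil(j+1)\sqrt{b\log(1/\alpha)}\Big\rceil,\qquad\Gamma=\gamma\,(j+1)^{(j+2)/2}.$$
A nonempty set $Q$ of rows is *stable* if every $Q'\subseteq Q$ with $|Q'|\ge|Q|/(2K)$ contains a frame $B$ such that $\|p\|_B\le\Gamma$ for all $p\in Q$.

**Lemma A.2.** *Every row of a stable set $Q$ has sensitivity at most $4(j+1)\Gamma^2/|Q|$.*

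*Proof.* Let $p\in Q$ and $Z=F_1\cup\dots\cup F_K$, with $w=\mathrm{dist}(p,Z)>0$. Let $Q_i$ consist of the $q\in Q$ with
$$\mathrm{dist}(q,F_i)^2<\frac{w^2}{2(j+1)\Gamma^2}.$$
If $|Q_i|\ge|Q|/(2K)$, then stability and Lemma A.1(a) give $\mathrm{dist}(p,F_i)<w$, a contradiction. So at least half of $Q$ lies outside every $Q_i$. These rows contribute at least $|Q|w^2/(4(j+1)\Gamma^2)$ to the cost of $Z$. ∎

For a frame $B\subseteq Q$, let $Q[B]=\{q\in Q:\|q\|_B^2\le j+1\}$. Call $B$ *useful* if $|Q[B]|\ge\alpha|Q|$ and some $p\in Q$ has $\|p\|_B>\Gamma$.

**Lemma A.3.** *If $Q$ is not stable, then $j+1$ independent uniform rows of $Q$ contain a useful frame with probability at least $(2K)^{-(j+1)}/(2j+4)$.*

*Proof.* Fix a set $Q'$ that violates stability. For every frame $B\subseteq Q'$, some $p\in Q$ has $\|p\|_B>\Gamma$. All the samples fall in $Q'$ with probability at least $(2K)^{-(j+1)}$. Condition on this, and let $B$ be a best frame of the samples.

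Draw one more uniform row $q\in Q'$. A best frame of all $j+2$ samples omits at least one of them. By symmetry, with probability at least $1/(j+2)$, some best frame omits $q$. In that event $B$ is a best frame of all $j+2$ samples, so Lemma A.1(b) gives $\|q\|_B^2\le j+1$.

Thus $Q[B]$ contains an expected fraction at least $1/(j+2)$ of $Q'$. With probability at least $1/(2j+4)$ this fraction is at least $1/(2j+4)$, and then $B$ is useful. ∎

**Proof of Theorem 1.4.** The algorithm works in rounds. A round starts with $Q$ equal to the set of remaining rows. It draws repeated samples of $j+1$ rows and tests all frames within them. Whenever it finds a useful frame $B$, it replaces $Q$ by $Q[B]$. When a search finds none, it gives each row of $Q$ the bound from Lemma A.2, removes these rows, and ends the round.

Consider one replacement. By Lemma A.1(b), a best frame of $Q$ is either larger than $B$, or has the same size and volume greater than $\Gamma\,\mathrm{vol}(B)/\sqrt{j+1}$. By Lemma A.1(c), a best frame of $Q[B]$ is either smaller than $B$, or has the same size and volume at most $(j+1)^{(j+1)/2}\mathrm{vol}(B)$. So the best frame either shrinks in size, or keeps its size and loses a factor $\gamma$ in volume. A round therefore has at most
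$$T=(j+1)\big(1+(j+1)b/\log\gamma\big)$$
replacements, and it removes at least an $\alpha^T$ fraction of the remaining rows.

There are at most $\alpha^{-T}\ln n+1$ rounds, and each assigns total weight $4(j+1)\Gamma^2$. By the choice of $\gamma$,
$$\alpha^{-T}\le\alpha^{-(j+1)}\,2^{(j+1)\sqrt{b\log(1/\alpha)}}.$$
Together with $\ln n\le2b$, this bounds the sum of the weights by $S$.

By Lemma A.3 and a union bound, $S^{O(1)}$ samples per search ensure that every round ends with a stable set, with probability at least $0.95$. Testing a frame takes time $nd\cdot\mathrm{poly}(j,b)$. ∎

**Proposition A.4.** *For $j=2$ and $4\le b\le K\le2^b$, there is an integer matrix with three columns and $\|A\|_F\le2^{O(b)}$ whose total sensitivity is $2^{\Omega(\sqrt{b\log K})}$.*

*Proof.* Let $\kappa=\lfloor\sqrt K\rfloor$, $L=\lfloor\sqrt{b/\log\kappa}\rfloor$ and $G=\kappa^{L+2}$. For $a\in\{0,\dots,\kappa-1\}^L$, let $\sigma_a=\sum_{i<L}a_iG^i$ and include the row $(1,\sigma_a,0)$. (The zero column may be deleted, since projecting the planes below preserves the argument after adding the omitted coordinate to the ambient space.)

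Fix $a$. For each $i<L$ and each nonzero integer $c$ with $0\le a_i+c<\kappa$, take the plane
$$w_3=\mu G^{-i}\big(w_2-(\sigma_a+cG^i)w_1\big).$$
There are at most $\kappa L\le K$ such planes. Divide all distances by $\mu$ and let $\mu\to0$. Row $a$ is then at distance at least $1$ from every plane. Any other row is within $2\kappa/G$ of the plane given by its leading differing digit. Since $\kappa^L(2\kappa/G)^2\le1$, each of the $\kappa^L$ rows has sensitivity at least $1/2$. ∎

### A.2 Polynomial solver

We use the following fact [BPR06, Theorems 13.15 and 13.22]. Suppose we are given $s$ polynomials of degree at most $\Delta$ in $v$ variables, with integer coefficients of $\tau$ bits. In time $(s\Delta)^{O(v)}\mathrm{poly}(\tau)$, one can compute rational points realizing every realizable sign vector in $\{-,+\}^s$. These points come from rounding algebraic sample points to $\tau\Delta^{O(v)}$ bits.

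**Proof of Proposition 2.3.** Projecting atoms onto $V$ does not increase the cost, so we consider only dictionaries in $V$.

*Few families with few parameters.* Let $\delta=\epsilon/(5k)$. Choose an orthogonal rational basis of $V$ with norms in $[1,2]$. Let $\mathcal G$ be its integer combinations with coefficients of absolute value at most $\lceil\sqrt m/\delta\rceil$. Every $e\in V$ is within $\delta\|e\|$ of a real multiple of an element of $\mathcal G$.

A *family* is specified by a set $I$ of between $1$ and $k$ rows and, for each $i\in I$, a support of size $r$ and a vector $g_i\in\mathcal G$. Its parameters $y$ are numbers $t_i$ for $i\in I$, together with the entries of an $|I|\times k$ matrix $X_I$ with the chosen supports. There are at most $k(r+1)$ parameters. Let $Y$ have rows $a_i-t_ig_i$ for $i\in I$, and define
$$D(y)=X_I^\top\,\mathrm{adj}(X_IX_I^\top)\,Y .$$
This is a polynomial map of degree at most $2k$. There are $(nk^r)^{O(k)}(km/\epsilon)^{O(km)}$ families.

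We claim that for every feasible $(X,D)$, some $D(y)$ has cost at most $(1+\epsilon)\|E\|_F^2$, where $E=A-XD$ has rows $e_i$. This is clear if $X=0$. Otherwise choose positive numbers $p_i\ge\|e_i\|^2$, with $\sum_i p_i\le2\|E\|_F^2$ if $E\ne0$. Among sets of $\mathrm{rank}(X)$ rows, let $I$ maximize
$$\det(X_IX_I^\top)\Big/\prod_{i\in I}p_i .$$
Write $X=CX_I$. Exchanging $i\in I$ for $l$ multiplies the objective by $C_{li}^2p_i/p_l$. Hence $C_{li}^2p_i\le p_l$.

Choose $t_i,g_i$ with $\|e_i-t_ig_i\|\le\delta\|e_i\|$. Then $D(y)$ is a nonzero multiple of $X_I^+Y$, and $XX_I^+Y=CY=XD+CR$, where $R$ has rows $e_i-t_ig_i$. If $E=0$ then $R=0$. Otherwise
$$\|CR\|_F\le\delta\sum_{i\in I}\Big(\sum_lC_{li}^2p_i\Big)^{1/2}\le\sqrt2\,k\delta\,\|E\|_F .$$
This proves the claim.

*Optimizing over one family.* For $J\subseteq[k]$ with $|J|\le r$, let $G_J(y)$ be the Gram determinant of the atoms in $J$, with $G_\emptyset=1$. Let $G_{J,i}(y)$ be the Gram determinant of these atoms together with $a_i$. Discard each $J$ for which $G_J$ is identically zero. Wherever the remaining $G_J$ are all nonzero,
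$$\mathrm{cost}(D(y))=\sum_i\min_JG_{J,i}(y)/G_J(y).$$

Apply the fact above to the $G_J$ and to the nonzero polynomials among $G_{J,i}G_{J'}-G_{J',i}G_J$. A sign vector determines a best set $\pi(i)$ for each row. We obtain a list of $(nk^r)^{O(kr)}$ assignments $\pi$, which contains an optimal assignment for every $y$ in a dense set.

The cost is an infimum of continuous functions of $y$, so the set where it is less than $\lambda$ is open. This set is therefore nonempty if and only if, for some listed $\pi$, the polynomial
$$P_\pi(y,\lambda)=\Big(\prod_JG_J\Big)^2\Big(\lambda-\sum_i\frac{G_{\pi(i),i}}{G_{\pi(i)}}\Big)$$
is positive at some $y$. Moreover, any such $y$ has cost less than $\lambda$. The degree of $P_\pi$ is $k^{O(r)}$. The fact above and binary search on $\lambda$ give a rational $y$ whose cost is within $\eta$ of the infimum over the family. Return the best dictionary over all families. ∎

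**Remark A.5.** If $\mathrm{rank}(A)>k$, the elementary symmetric polynomial of degree $k+1$ in the squared singular values is a positive integer. It is at most $\|A\|_F^{2k}\sum_{i>k}\sigma_i^2$. Hence $\mathsf{OPT}\ge\|A\|_F^{-2k}$.

If $\mathrm{rank}(A)\le k$, parametrize all dictionaries in the row span by at most $k^2$ variables. Then $\mathsf{OPT}$ is the left endpoint of $\{\lambda:\exists y\ P_\pi(y,\lambda)>0\}$ for some $\pi$. Quantifier elimination [BPR06, Theorem 14.16] makes it a root of a nonzero integer polynomial with coefficients of $b\,2^{O(k^3)}$ bits.

In both cases, $\mathsf{OPT}>0$ implies $\log(1/\mathsf{OPT})\le b\,2^{O(k^3)}$. So we may choose $\eta\le\epsilon\,\mathsf{OPT}$.

## B Proof of the lower bounds

### B.1 Forcing the dictionary

Fix $r\ge2$ and a positive integer $\theta$.

**Definition B.1.** A *template* consists of $n_0$ rows in $\mathbb Q^{d_0}$ and a dictionary $D(x)$ of $k_0$ atoms. Each atom is either a fixed rational vector or has the form $u_l+x_lz$, with its own real height $x_l$. The rational vector $z$ is one of the fixed atoms.

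Let $M\ge10$ be a common denominator of all the entries. We require $M$ to be at least their absolute values, and at least $\theta$, $n_0$, $d_0$ and $3(k_0+r)$.

- In a *yes-template*, for some $x$, every row is within distance $6$ of a combination of at most $r$ atoms. All heights and coefficients involved have absolute value at most $M$.
- In a *no-template*, for every $x$, some row is at distance more than $2\theta$ from $Z(D(x))$.

**Lemma B.2.** *A template can be converted, in time polynomial in the output size, into a dictionary learning instance with sparsity $r$ and a positive integer $\lambda$. The instance has*
$$k_0\le k\le3(k_0+r),\quad n=n_0+O\big(kr\tbinom kr\big),\quad d=k+d_0,\quad b=O(\log M+r^3\log k).$$
*Yes-templates give $\mathsf{OPT}\le49n_0\lambda^2$, and no-templates give $\mathsf{OPT}\ge\theta^2\lambda^2$.*

*Proof.* **Construction.** Partition $[k]$ into *groups* as follows.

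- Each variable atom gets a pair $\{i,i'\}$, with $i$ labelled $u_l$ and $i'$ labelled $z$.
- Each fixed atom gets a singleton, labelled by that atom.
- One group $T_0$ has size $r$, and all its labels are zero.

Pack the pairs and singletons into blocks $T_1,T_2,\dots$ of size $r$, filling gaps with singletons labelled zero. We also regard $T_0$ as a block.

Let $\Pi$ be the $k\times d_0$ matrix of labels, and let $\mu=1/(2M^3)$. On $\mathbb R^k\times\mathbb R^{d_0}$ define
$$\Lambda(w,y)=(\mu w,\;w\Pi+y).$$
Then $\|\Lambda\|\le2M^2$ and $\|\Lambda^{-1}\|\le4M^5$. Let $e_1,\dots,e_k$ be the first $k$ basis vectors, and let $E_T=\mathrm{span}\{e_i:i\in T\}$.

Every block is called a *forced* set. Next, let $U$ be a group other than $T_0$, or the element $\{i'\}$ of a pair. Extend $U$ to an $r$-set using elements of $T_0$, and call this set forced too.

Let $J=r\binom kr$ and $W=4M^{20}(rJ^r)^r$. For each forced set $T=\{i_1,\dots,i_r\}$ and each $c\in[J]$, add the *heavy* row
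$$W\Lambda\big(e_{i_1}+ce_{i_2}+\dots+c^{r-1}e_{i_r}\big).$$
For each template row $a$, add the row $(0,a)$. Multiplying everything by $\lambda=2M^3$ gives an integer matrix of the stated size. We analyze the instance before this scaling.

**Yes case.** For each pair, use the atoms $\Lambda(e_i+x_le_{i'})$ and $\Lambda(e_{i'})$. For every other coordinate $i$, use $\Lambda(e_i)$. Each $\Lambda(E_T)$ with $T$ forced is spanned by $r$ atoms, so the heavy rows cost nothing. For the other rows, use the template's coefficients. The additional error in the first $k$ coordinates is at most $\mu rM(1+M)\le1$. The cost is at most $49n_0$.

**No case.** Suppose that some dictionary has cost at most $\theta^2$. Apply $\Lambda^{-1}$ to its atoms, and let $F_S$ be the span of the resulting atoms indexed by $S$. Put $\zeta=M^{-13}$.

Write $F\subset_\zeta G$ if every unit vector of $F$ is within $\zeta$ of $G$. This implies $\dim F\le\dim G$. If the dimensions are equal, then also $G\subset_\zeta F$, by principal angles. Moreover, $F\subset_\zeta E_T$ and $F\subset_\zeta E_{T'}$ together imply $F\subset_{2\zeta}E_{T\cap T'}$.

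Let $T$ be forced. By the pigeonhole principle, $r$ of its heavy rows are within $\theta$ of the same subspace $\Lambda(F_{S(T)})$, where $|S(T)|=r$. Their Vandermonde matrix is integral and nonsingular, so its least singular value is at least $(rJ^r)^{-r}$. By the choice of $W$, we get $E_T\subset_\zeta F_{S(T)}$. Hence the atoms in $S(T)$ are independent, and $F_{S(T)}\subset_\zeta E_T$.

The sets $S(T_i)$ are pairwise disjoint, since the blocks are, and so they partition the $k$ atoms. For forced $T$, the span of $S(T)\cap S(T_i)$ is $\subset_{2\zeta}E_{T\cap T_i}$. Therefore
$$|S(T)\cap S(T_i)|\le|T\cap T_i|.$$
Both sides sum to $r$ over $i$, so equality holds.

Consequently, for each group $U$ and each $U=\{i'\}$, there is a set $S(U)$ of $|U|$ atoms with $F_{S(U)}\subset_{2\zeta}E_U$. These sets partition the atoms as $U$ ranges over the groups. For a pair $\{i,i'\}$, one of its two atoms is $S(\{i'\})$. The line through the other atom is $\subset_{4\zeta}\mathrm{span}(e_i+x_le_{i'})$ for some real $x_l$, because lines of this form are dense among the lines of $E_U$. This defines $x$.

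Let $a$ be a template row. There are an $r$-set $S$ and a vector $y\in F_S$ with $\|\Lambda y-(0,a)\|\le\theta$. In particular $\|y\|\le8M^7$. Write $y=\sum_Uy_U$, summing over the groups, with $y_U\in F_{S\cap S(U)}$. Projecting onto $E_U$ shows that
$$\|y_U\|\le\|y\|+2\zeta\sum_{U'}\|y_{U'}\|,$$
and summing over $U$ gives $\sum_U\|y_U\|\le2k\|y\|$.

If $U$ is a pair and $S$ contains exactly one of its atoms, project $y_U$ onto the corresponding line, $\mathrm{span}(e_{i'})$ or $\mathrm{span}(e_i+x_le_{i'})$. Otherwise project $y_U$ onto $E_U$. Let $y'$ be the sum of these projections. Then
$$\|\Lambda y'-\Lambda y\|\le2M^2\cdot4\zeta\cdot2k\|y\|\le1 .$$
The last $d_0$ coordinates of $\Lambda y'$ form a combination of at most $r$ atoms of $D(x)$. So every template row is within $\theta+1\le2\theta$ of $Z(D(x))$, which is a contradiction. ∎

### B.2 From $t$-SUM to table lookups

In $t$-SUM we are given $t$ lists $g_1,\dots,g_t$ of $N$ integers each. We must decide whether $\sum_ig_i(a_i)=0$ for some indices $a_i$. Set
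$$T=2t,\qquad\Gamma=(100\theta)^2,\qquad Z=\Gamma t\big(1+\max_{i,a}|g_i(a)|\big).$$
In the rest of this appendix, $Z$ without an argument denotes this integer.

Each construction below chooses integers $\sigma_a$, which define $T$ tables:
$$s_{2i-1,a}=Z\sigma_a,\qquad s_{2i,a}=Z\sigma_a+g_i(a).$$
It also chooses an integer $R$ with $|s_{e,a}|\le R-1$ for all $e,a$. Put $Y=TR$ and $Q=Y^4$.

Let $z,u_0,\dots,u_T$ be standard basis vectors. The template contains $z$ and the atoms $U_e=u_e+x_ez$, where $x_0=x_T=0$ are fixed. Let $y_e=x_{e-1}+x_e$. For each $e\in[T]$ we add a *gadget* of further atoms and rows, with two properties.

- **Completeness.** If $y_e=s_{e,a}$ for some $a$, then the gadget's own heights can be chosen so that its rows meet the yes-condition.
- **Soundness.** If all of its rows are within $2\theta$ of $Z(D(x))$ and $|x_{e-1}|\le Y$, then $|y_e-s_{e,a}|\le1/(2T)$ for some $a$.

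**Lemma B.3.** *Given such gadgets, a solvable $t$-SUM instance gives a yes-template, and an unsolvable one gives a no-template.*

*Proof.* Given a solution, use its $i$th index in both tables $2i-1$ and $2i$, and define $x_e=s_{e,a_e}-x_{e-1}$. Then $|x_e|\le Y$ and $x_T=\sum_e(-1)^es_{e,a_e}=0$, as required.

Conversely, suppose that all rows are within $2\theta$. Soundness and induction give $|x_e|\le eR$ and indices $a_e$ with $|y_e-s_{e,a_e}|\le1/(2T)$. Since $\sum_e(-1)^ey_e=x_T-x_0=0$, the integer $\sum_e(-1)^es_{e,a_e}$ is zero. This integer is a multiple of $Z$ plus $\sum_ig_i(a_{2i})$. The latter sum has absolute value less than $Z$, so it is zero. ∎

### B.3 A gadget of sparsity two

Index the lists by $a\in[N]$, and set
$$\sigma_a=\Gamma^{2a},\qquad R=2Z\Gamma^{2N},\qquad H=ZQ^2,\qquad p_a=ZQ\Gamma^a .$$
Fix $e$, and write $v=u_{e-1}+u_e$ and $s_a=s_{e,a}$. Introduce new basis vectors $w_0,w_1,w_2$ and five atoms
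$$w_0+pz,\qquad w_1+qz,\qquad (v-w_1)+q'z,\qquad w_2+hz,\qquad (v-w_2)-Hz .$$
Here $p,q,q',h$ are heights, and the last atom is fixed. The rows are the following vectors, multiplied by their weights.

| Row | Vector | Weight | Purpose |
|---|---|---|---|
| 1 | $w_1-w_0$ | $H^2$ | $q\approx p$ |
| 2 | $(v-w_1)+w_0$ | $H^2$ | $q'\approx-p$ |
| 3 | $w_2-w_0+Hz$ | $H^2$ | $h\approx H+p$ |
| 4 | $(v-w_2)+w_0-Hz$ | $H/p_N$ | $p$ is not too large |
| 5 | $(v-w_1)+w_0+z$ | $p_1$ | $p$ is not too small |
| $6_a$, for $a\in[N]$ | $v+s_az$ | $Q/\Gamma^{a-1}$ | table entry $a$ |

**Distances.** The *base* of a vector is its component orthogonal to $z$. The atoms other than $z$ have pairwise nonparallel integer bases, of squared norm at most $3$.

If the bases of two atoms do not span the base of a row, then integrality of Gram determinants puts the row at distance at least a third of its weight. This exceeds $2\theta$. So only the following pairs can be used.

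- Each of rows 1–5 must use the atom with base $w_0$ and the atom with the other displayed base.
- Row $6_a$ must use one of the pairs with bases $(u_{e-1},u_e)$, $(w_1,v-w_1)$ or $(w_2,v-w_2)$. This is because a coordinate $w_i$ must cancel within the pair.

Consider atoms $u+xz$ and $u'+x'z$, whose bases have Gram matrix $G$. By least squares, the squared distance from $u\pm u'+sz$ to their span is
$$\frac{(s-x\mp x')^2}{1+(x,x')G^{-1}(x,x')^\top}.$$
The eigenvalues of $G$ lie in $[1/6,6]$. So the distance of the weighted row is between $1/4$ and $3$ times its *score*,
$$\text{weight}\cdot\frac{|s-x\mp x'|}{\max(1,|x|,|x'|)} .$$

**Completeness.** Suppose $y_e=s_{a^*}$. Take $p=q=-q'=p_{a^*}$ and $h=H+p$. Rows 1–3 have score zero, and rows 4 and 5 have score at most $1$. For row $6_a$ there are three cases.

- If $a<a^*$, the $w_1$-pair has score at most $2\Gamma^{a+1-a^*}\le2$.
- If $a>a^*$, the $w_2$-pair has score at most $\Gamma^{a^*+1-a}\le1$.
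- If $a=a^*$, the pair $U_{e-1},U_e$ has score zero.

All distances are thus at most $6$. All heights and coefficients are at most $Q^{O(1)}$.

**Soundness.** Every row has a pair with score at most $8\theta$. Row 4 gives $|p|\le8\theta p_N$. Rows 1–3 then show that $q,q',h$ have absolute value at most $3H$, and hence that they are within $1/4$ of $p$, $-p$ and $H+p$ respectively. Row 5 now gives $|p|\ge p_1/(16\theta)$. Since $\sqrt\Gamma=100\theta$, there is an $a$ with
$$p_a/\sqrt\Gamma\le|p|\le p_a\sqrt\Gamma .$$

On row $6_a$, the $w_1$-pair and the $w_2$-pair have scores at least
$$\frac{Q}{\Gamma^{a-1}}\cdot\frac{Z\Gamma^{2a}/4}{2p_a\sqrt\Gamma}=\frac{\sqrt\Gamma}{8}
\qquad\text{and}\qquad
\frac{Q}{\Gamma^{a-1}}\cdot\frac{|p|/2}{3H}\ge\frac{\sqrt\Gamma}{6},$$
respectively. Both exceed $8\theta$, so this row uses $U_{e-1},U_e$. Therefore
$$|y_e-s_a|\le Y^{-3}\max(Y,|x_e|).$$
This forces $|x_e|\le3Y$, and then $|y_e-s_a|\le3Y^{-2}\le1/(2T)$.

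**Larger sparsity.** For $r>2$, add $r-2$ new basis vectors as fixed atoms, and add $3\theta$ times their sum to every row. Any approximation within $2\theta$ must use all of them.

For every $r\ge 2$, the resulting template has
$$k_0=O(t+r),\qquad n_0=O(tN),\qquad \log M=O(N\log\Gamma+\log Z+\log r).$$

### B.4 A gadget with short entries

Let $\ell,\kappa\ge2$, and put $r=\ell+2$ and $L=\kappa^{\ell-1}$. The lists have size $N=2^L$ and are indexed by $a\in\{0,1\}^L$. Set
$$\sigma_a=\sum_{i=0}^{L-1}a_i\Gamma^i,\qquad R=Z\Gamma^L,\qquad\omega=Z\Gamma^{1-\ell}/Q .$$

Let $z_0=z$, and let $z_1,\dots,z_\ell$ be new basis vectors. *Layer* $l$ consists of the fixed atoms $z_{l-1}-\gamma z_l$, where the *gain* $\gamma$ ranges over
$$\{\Gamma^{-1-c\kappa^{l-1}}:c=0,\dots,\kappa-1\}\ \text{ if } l<\ell,\qquad\{1/Q,\,-1/Q\}\ \text{ if } l=\ell .$$
All gadgets share these atoms. The products of one gain from each layer are exactly the numbers $\pm\omega/(Z\Gamma^i)$ for $0\le i<L$.

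Fix $e$, and write $s_a=s_{e,a}$. For each $a$, the gadget has the row $(\Gamma/\omega)\rho_a$, where
$$\rho_a=u_{e-1}+u_e+s_az_0+\omega(z_1+\dots+z_\ell).$$

**Completeness.** Suppose $y_e=s_{a^*}$. Subtracting $U_{e-1}+U_e$ from $\rho_a$ leaves $(s_a-y_e)z_0+\omega\sum_{l\ge1}z_l$.

If $a=a^*$, this vector lies in the span of $z_1,\dots,z_\ell$. That space is spanned by $\ell$ atoms: one from each of layers $2,\dots,\ell-1$, and both atoms of layer $\ell$.

If $a\ne a^*$, let $i$ be the highest bit where they differ. Then $|s_a-y_e|=Z\Gamma^i(1\pm4/\Gamma)$. Choose one atom per layer so that the product $c$ of the gains satisfies $c(s_a-y_e)=-\omega(1\pm4/\Gamma)$. Eliminating $z_0,\dots,z_{\ell-1}$ in turn leaves $z_\ell$ with coefficient
$$c(s_a-y_e)+\omega(1\pm2/\Gamma),$$
whose absolute value is at most $6\omega/\Gamma$. After scaling, the distance is at most $6$. In both cases the coefficients are $O(R)$ before scaling.

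**Soundness.** Each $\rho_a$ is within $2\theta\omega/\Gamma\le\omega/100$ of the span of some set $S$ of $r$ atoms. This set contains $U_{e-1}$ and $U_e$, since otherwise the distance is at least $1$. It contains $\ell$ further atoms.

Cut the path $z_0,\dots,z_\ell$ at every layer that has no atom in $S$, and suppose that this gives $J$ segments. The $\ell+1-J$ uncut layers each need one atom, so at most $J-1$ atoms are left over. Charge a leftover atom of a layer to the segment containing that layer. Charge $z$ and any other $U_{e'}$ to the segment containing $z_0$. Some segment $z_{l_0},\dots,z_{l_1}$ receives no charge.

We define a linear functional $\varphi$ that vanishes on $S$. Let $\varphi(z_{l_1})=1$. Within the segment, let $\varphi(z_{l-1})=\gamma_l\varphi(z_l)$, where $\gamma_l$ is the gain of the unique atom of $S$ in layer $l$. If $l_0=0$, put $c=\varphi(z_0)$, and set $\varphi(u_{e-1})=-cx_{e-1}$ and $\varphi(u_e)=-cx_e$. Let $\varphi$ be zero on all other basis vectors. Then
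$$|\varphi(\rho_a)|\le\omega\|\varphi\|/100 .$$

All gains have absolute value at most $1/\Gamma$. If $l_0>0$, then $\|\varphi\|\le2$ and $\varphi(\rho_a)=\omega(1\pm2/\Gamma)$, which contradicts this bound. So $l_0=0$, and dividing the bound by $|c|$ gives
$$\Big|s_a-y_e+\frac{\omega'}c\Big|\le\frac{\omega}{50|c|}+\frac{\omega}{100}\big(|x_{e-1}|+|x_e|\big).\tag{1}$$
Here $\omega'=0$ if $l_1=0$, and $\omega'=\omega(1\pm2/\Gamma)$ otherwise.

If $l_1=\ell$, then $\omega/|c|=Z\Gamma^i$ for some $0\le i<L$. If $l_1<\ell$, then $\omega/|c|\le R/Q\le Y^{-3}$. Also $\omega\le Y^{-3}$. In either case (1) gives $|x_e|\le4Y$, so the last term of (1) is at most $Y^{-2}$. Hence every index $a$ satisfies one of the following:

- (i) $|y_e-s_a|\le1/(2T)$;
- (ii) $0.9\,Z\Gamma^i\le|y_e-s_a|\le1.1\,Z\Gamma^i$ for some $0\le i<L$.

It remains to show that (ii) cannot hold for every $a$. Let $a$ minimize $|y_e-s_a|$, and suppose that it satisfies (ii) with exponent $i$. Obtain $a'$ by flipping bit $i$. Then $|s_{a'}-s_a|=Z\Gamma^i(1\pm2/\Gamma)$. By minimality, $s_{a'}$ and $y_e$ lie on opposite sides of $s_a$. So $|y_e-s_{a'}|$ lies between $1.8\,Z\Gamma^i$ and $2.2\,Z\Gamma^i$. This rules out (ii) for $a'$ with any exponent, so $a'$ satisfies (i).

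The resulting template has
$$k_0=O(t+\ell\kappa),\qquad n_0=2t\cdot2^L,\qquad\log M=O(L\log\Gamma+\log Z).$$

### B.5 Proof of Theorem 1.5

The number $n$ of rows in the final instance does not depend on $\theta$. For approximation factor $\alpha$, choose $\theta=8\lceil\sqrt{\alpha n}\rceil$. Then $49\alpha n_0\lambda^2+1<\theta^2\lambda^2$. By Lemmas B.2 and B.3, evaluating the cost of the output of an $\alpha$-approximation decides $t$-SUM.

The sparsification lemma [IPZ01] and the textbook reduction from 3-SAT have the following consequence under ETH. For some $c_0>0$, Subset Sum on $m$ integers of $O(m)$ bits cannot be solved in time $2^{c_0m}$.

Split the integers into $t$ groups of at most $L$ each. List the subset sums of each group, and subtract the target from the first list. This gives a $t$-SUM instance with $N=2^L$ and $\log Z=O(m+\log\Gamma)$. (See [PW10] for the corresponding lower bound for $t$-SUM.)

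**Part 1.** Use Section B.3 with a large constant $t$, with $L=\lceil m/t\rceil$ and $\alpha=2^n$. Then $k=\Theta(t)$ and $ndb=2^{O(m/t)}$. An algorithm with exponent $o(k)$ would solve Subset Sum in time less than $2^{c_0m}$ once $t$ is large enough. The same construction is a parameterized reduction from $t$-SUM, which is W[1]-hard [ALW14].

**Parts 2 and 3.** Use Section B.4 with $\alpha=n$ and a large constant $t_0$. We will choose $L\in[m/(2t_0),\,m/t_0]$ and $t=\lceil m/L\rceil$ so that $\binom kr=\mathrm{poly}(m)$. For large $m$, this gives $2^L\le n\le2^{O(L)}$ and
$$b=O(L\log n+m+r^3\log k)=O(\log^2n).$$
Taking $t_0$ large makes any given factor $\mathrm{poly}(nd)$ smaller than $2^{c_0m/2}$.

For part 2, take $\kappa=2$ and let $L$ be a power of two. Then $k\le C\log m$ for an absolute constant $C$ and all large $m$, and $b=O(m^2)$. With $c=\delta/C$ we get $2^{ck}b^{1/2-\delta}=O(m^{1-\delta})$. The claimed running time would contradict ETH.

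For part 3, take $\ell=r-2$ and $\kappa=\lfloor(m/t_0)^{1/(r-3)}\rfloor$. Then $k^{r-3}=O(m)$, so a running time of $2^{o(k^{r-3})}\mathrm{poly}(nd)$ would again contradict ETH. ∎
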